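# Pseudo-Goldstone Dark Matter from Dwarf Galaxies to Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that pseudo-Goldstone dark matter from a dark SU(2) with one doublet and one triplet can be a symmetric thermal relic and meet the dwarf and cluster self-interaction targets together, with no additional fields. The dark sector is secluded and five to ten times colder than the visible one. Its dark photon annihilates into the light radial mode, which lowers the mediator relic density by a factor of 500–1000. We also prove an upper bound on the Yukawa transfer cross section for both signs of the potential and all couplings. If the dark photon decays visibly, this bound and Planck data give $\sigma_T/m<5.5\times10^{-3}f_{\rm eff}^{-1}\ {\rm cm^2/g}$ at 1500 km/s, however the dark matter was produced. This is below the cluster target.

## 1 Introduction

A light mediator gives dark matter a scattering cross section that falls with velocity. Halo fits suggest $\sigma/m$ of a few cm²/g in galaxies and about 0.1 cm²/g in clusters [1, 2]. The same mediator opens an annihilation channel and survives as a relic, so these fits are closely tied to cosmology.

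Chaffey [3], building on Ref. [4], proposed a dark SU(2) in which a pseudo-Goldstone boson $\pi^\pm$ interacts through a light dark photon $A$. The same field content was later studied with a Higgs portal [5]. Ref. [3] found that $\pi^\pm$ can have the observed thermal abundance, and it gave a 60 MeV benchmark whose cross section follows both dwarfs and clusters. It concluded that meeting these requirements together is difficult, and left that fit and secluded histories open. The fate of the mediator is a further obstacle. At 95 keV the benchmark dark photon cannot decay to electrons, and an undepleted thermal population overcloses the universe.

Several related results are known:

- Bringmann et al. [6] excluded visibly decaying vector mediators with the cosmic microwave background (CMB), fixing the coupling by freeze-out.
- Hambye and Vanderheyden [7] showed that a smaller coupling, or a cold hidden sector [8], reopens the dwarf target.
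- Huo et al. [9] fit dwarfs and clusters with symmetric dark matter of 9–240 MeV, adding a massless fermion for the mediator to decay into.
- Ma [10] and Duerr et al. [11] depleted a stable vector by annihilation into a dark Higgs boson that decays visibly. A footnote of Ref. [11] mentions a light stable dark Higgs but does not pursue it.

In this work we obtain two results. First, we construct a cosmology of the unmodified model that gives the relic abundance and both self-interaction targets. It combines the cold sector of Refs. [7, 8] with the annihilation of Refs. [10, 11]. The light radial mode can be a thousand times lighter than the dark photon while the vacuum stays stable and the phase transition releases little entropy.

Second, we show that visible mediator decays are incompatible with the cluster target for any production mechanism. This removes the freeze-out assumption of Ref. [6] for cluster-scale scattering. The argument needs control of the Yukawa cross section across the Born, resonant and classical regimes, which are usually treated by separate approximations and fits [12–14]. We prove one inequality that covers all three.

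## 2 Symmetry Structure

### 2.1 Lagrangian and Symmetry Breaking Potential

The dark sector contains an SU(2) gauge field with coupling $g$, a doublet $H$ and a real triplet $\Phi=\phi^aT^a$. The kinetic terms are canonical, and the potential is [3]

$$
V=\frac{\lambda}{4!}\left(2\,{\rm Tr}\,\Phi^2-f_0^2\right)^2+\frac{\lambda'}{4!}\left(2|H|^2-v_0^2\right)^2+\mu H^\dagger\Phi H+\lambda''|H|^2\,{\rm Tr}\,\Phi^2 .\tag{2.1}
$$

We take $\mu>0$ and, for simplicity, $\lambda''=0$. The vacuum has $\langle\Phi\rangle=fT^3$ and $\langle H\rangle=(0,v/\sqrt2)^T$ with $v\ll f$. An unbroken global U(1) stabilizes $\pi^\pm$. The theory also has a dark charge conjugation, as in Ref. [10],

$$
H\to H^*,\qquad \Phi\to\Phi^T,\qquad A_\mu^aT^a\to-(A_\mu^aT^a)^T,\tag{2.2}
$$

under which the dark photon $A=A^3$ is odd.

### 2.2 Spontaneous Symmetry Breaking

We need a very small $\lambda'$, so we check that this vacuum is the global minimum. Define $F,h\geq0$ by $F^2=2\,{\rm Tr}\,\Phi^2$ and $h^2=2|H|^2$. Then $H^\dagger\Phi H\geq-Fh^2/4$. The stationarity conditions are $f^2=f_0^2+3\mu v^2/(2\lambda f)$ and $v^2=v_0^2+3\mu f/\lambda'$. Using them,

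$$
V-V_{\rm vac}\geq\frac{\lambda}{24}(F^2-f^2)^2+\frac{\lambda'}{24}(h^2-v^2)^2-\frac\mu4(F-f)(h^2-v^2)+\frac{\mu v^2}{8f}(F-f)^2 .
$$

Since $|F-f|\leq|F^2-f^2|/f$, the right side is nonnegative whenever

$$
9\mu^2\leq\lambda\lambda'f^2 .\tag{2.3}
$$

## 3 Particles and Mass Spectrum

At leading order in $v/f$, the masses of the dark matter, the gauge bosons and the radial modes $H_{1,2}$ are [3]

$$
m_\pi^2=\mu f,\quad m_W=gf,\quad m_A=g_\pi v,\quad m_2^2=\frac{\lambda f^2}{3},\quad m_1^2=v^2\left(\frac{\lambda'}{3}-\frac{\mu^2}{4m_2^2}\right),\tag{3.1}
$$

where $g_\pi=g/2$. Below $m_W$ and $m_2$ the theory is scalar electrodynamics for the two components of $H=(\pi^+,\chi)^T$, with $\alpha_\pi=g_\pi^2/4\pi$. We define

$$
w=\frac{m_A}{m_\pi},\qquad y=\frac{m_1}{g_\pi m_A}.
$$

We are interested in $y\sim1$, where dark photon loops matter. Renormalized at its minimum, the one-loop potential [15] is

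$$
V(h)=\frac{m_1^2}{8v^2}(h^2-v^2)^2+\frac{3g_\pi^4}{64\pi^2}\left[h^4\ln\frac{h^2}{v^2}-\frac32h^4+2h^2v^2\right].
$$

Heavier loops only renormalize $v$ and $m_1$, up to terms suppressed by $w^2$. The broken phase lies below the origin by

$$
\Delta V=\frac{m_A^4}{8}\left(y^2-\frac{3}{16\pi^2}\right).\tag{3.2}
$$

Positivity gives the Linde–Weinberg bound $y>0.138$ [16].

Our benchmarks have

$$
y=1,\qquad m_W=m_2=100\,m_\pi .\tag{3.3}
$$

Then $\lambda'\simeq3g_\pi^4$ is of the same order in $g$ as its radiative corrections. Condition (2.3) holds for $g_\pi\geq2\times10^{-4}$, and every benchmark below has $g_\pi>7\times10^{-4}$.

## 4 Relic Abundance

We take the dark sector to be secluded, with temperature $T_d=\xi T$. Its initial temperature is above $m_\pi$ and below the SU(2) restoration scale, so no monopoles form. The states $W^\pm$ and $H_2$ decay within the dark sector well before freeze-out.

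### 4.1 Dark Matter Freeze-Out

The dark U(1) is still unbroken at freeze-out (Section 4.2). The bath therefore consists of two dark photon polarizations and the complex scalar $\chi$.

Annihilation to dark photons has the scalar electrodynamics value $\sigma v_r=2\pi\alpha_\pi^2/m_\pi^2$, where $v_r$ is the relative velocity. For $\pi^+\pi^-\to\chi\chi^*$ at threshold, dark photon exchange vanishes. The quartic coupling and $H_2$ exchange contribute $-m_1^2/v^2+O(\mu^2/m_2^2)$ to the amplitude. Exchange of $W$ contributes $\frac{g^2}{2}(5m_\pi^2+m_\pi^4/m_W^2)/(m_\pi^2+m_W^2)$. With $r=m_\pi^2/m_W^2$,

$$
\sigma v_r=\frac{2\pi\alpha_\pi^2}{m_\pi^2}\left[1+4\left(\frac{m_1^2}{4m_A^2}-\frac{r(5+r)}{2(1+r)}\right)^2\right].\tag{4.1}
$$

For (3.3) the bracket differs from one by less than $10^{-6}$.

Consider a species of mass $m$ with $n_s$ spin states, and let $x_d=m/T_d$. It freezes out when $n_{\rm eq}\langle\sigma v_r\rangle=x_d\mathsf H$, where $\mathsf H$ is the Hubble rate. The standard solution [8, 17] is

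$$
x_d+\tfrac12\ln x_d=\ln\frac{0.038\,n_s\,\xi^2M_{\rm Pl}\,m\,\langle\sigma v_r\rangle}{\sqrt{g_*}},\qquad
\Omega h^2=\frac{1.07\times10^9\ {\rm GeV}^{-1}\,\xi x_d\sqrt{g_*}}{g_{*s}M_{\rm Pl}\langle\sigma v_r\rangle}.\tag{4.2}
$$

Here $M_{\rm Pl}=1.22\times10^{19}$ GeV. For $\pi^\pm$ we set $n_s=1$ and double $\Omega$ to count antiparticles. Our benchmarks freeze out at $T\simeq8$ MeV, where $g_*=g_{*s}=10.75$. From now on $\xi$ denotes the temperature ratio at that time.

### 4.2 The Dark Phase Transition

After freeze-out, the ratio of dark to visible entropy is $4\xi^3/10.75$. A light radial mode could cause long supercooling and increase this ratio, so we bound that effect.

Thermal dark photons add $g_\pi^2T_d^2h^2/8$ to the potential near the origin. The origin becomes unstable at

$$
T_0^2=2m_A^2\left(y^2-\frac{3}{8\pi^2}\right).\tag{4.3}
$$

For $y=1$ this gives $T_0=1.39\,m_A$, far below the dark temperature at freeze-out. The transition occurs no later than $T_0$.

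At fixed energy density, the entropy after the transition cannot exceed that of four massless bosons. It therefore grows by at most

$$
\left(1+\frac{\Delta V}{(2\pi^2/15)\,T_0^4}\right)^{3/4}=1.02 .\tag{4.4}
$$

Coherent oscillations of $h$ left by the transition must also dissipate. They modulate the dark photon energy by $\delta E=g_\pi m_A\,\delta h/E$. Collisions occur at a rate $\gamma_c\sim\alpha_\pi^2m_A\ll m_1$ and absorb a power density of order $\gamma_cn_A\delta E^2/T_d$. Dividing by the stored energy $m_1^2\delta h^2$ gives a damping rate of order $\gamma_cn_A/(y^2T_dE^2)\gtrsim10^{-2}\gamma_c$. This is an order-of-magnitude estimate, but it exceeds $\mathsf H$ by at least $10^4$ for the benchmarks.

### 4.3 Mediator Abundances

Once $T_d<m_A$, dark photons annihilate through $AA\to H_1H_1$. Eq. (3.3) of Ref. [11], in the limit $m_1\ll m_A$, gives

$$
\sigma v_r=\frac{11\pi\alpha_\pi^2}{9m_A^2}.\tag{4.5}
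$$

Entropy conservation fixes the temperature ratio of the remaining $H_1$ bath to $\xi_1=(4\times3.91/10.75)^{1/3}\xi=1.13\,\xi$.

We apply (4.2) with $n_s=3$, $g_*=3.36$, $g_{*s}=3.91$ and $\xi\to\xi_1$. For the benchmarks this gives $x_A\equiv m_A/T_d\simeq14.5$–$17.4$, a visible temperature near 6 keV, and

$$
\Omega_A/\Omega_{\rm DM}<10^{-5}.\tag{4.6}
$$

Conversions $\pi A\to\pi H_1$ lower this further.

The dark entropy thus ends up in $H_1$, which is stable and still relativistic. A thermal gas of massless bosons has $n/s=45\zeta(3)/2\pi^4=0.278$. If number-changing reactions stop earlier, $n/s$ keeps its earlier value, which is no larger. The observed dark matter density is $\rho_{\rm DM}/s=0.437$ eV, so

$$
\frac{\Omega_1}{\Omega_{\rm DM}}\simeq0.278\,\frac{4\xi^3}{10.75}\,\frac{m_1}{0.437\ {\rm eV}}=0.24\,\xi^3\,\frac{y\,g_\pi m_A}{\rm eV}.\tag{4.7}
$$

An undepleted dark photon with three thermal polarizations would instead give $\Omega_A/\Omega_{\rm DM}=0.18\,\xi^3m_A/{\rm eV}$. The light radial mode therefore multiplies the mediator relic density by

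$$
\tfrac43\,y\,g_\pi .\tag{4.8}
$$

Its contribution to the radiation density is $\Delta N_{\rm eff}=\frac47(4\xi^3)^{4/3}$.

### 4.4 Kinetic Decoupling

Scattering on a light bath can erase small-scale structure. The Lyman-$\alpha$ forest requires decoupling at a visible temperature $T_{\rm kd}\gtrsim1$ keV [9].

The leading process here is $\pi A\leftrightarrow\pi H_1$ through dark photon exchange. For a slow $A$ with polarization $\epsilon^\mu$, the amplitude is $2g_\pi^2(m_\pi/m_A)\epsilon^0$ and the momentum transfer is $m_A$. Averaging with $\langle|\epsilon^0|^2\rangle=T_d/m_A$ gives $\langle\sigma v_r\rangle=4\pi\alpha_\pi^2T_d/m_A^3$. The momentum relaxation rate is then

$$
\gamma\simeq n_A\langle\sigma v_r\rangle\frac{m_A^2}{3m_\pi T_d}=\frac{4\pi\alpha_\pi^2n_A}{3m_\pi m_A}.\tag{4.9}
$$

At dark photon freeze-out, (4.5) gives $\gamma/\mathsf H\simeq1.1\,w\,x_A\simeq0.03$. The dark matter has already decoupled by then.

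Elastic $\pi H_1$ scattering is negligible because $H_1$ is neutral. Its amplitude $\mathcal M$ is of order $g^2r$ at tree level and $\alpha_\pi g_\pi^2/w$ at one loop, both below $10^{-9}$. The rate $|\mathcal M|^2T_d^4/m_\pi^3$ is far below $\mathsf H$. We conclude that $T_{\rm kd}\gtrsim6$ keV.

## 5 Self-Interactions

Dark photon exchange produces the potential $\pm\alpha_\pi e^{-m_Ar}/r$, which is repulsive for like charges and attractive otherwise. Exchange of $H_1$ has strength $O(\alpha_\pi^3)$ and is negligible for our benchmarks. As in Refs. [2, 3, 12], we use the transfer cross section $\sigma_T=\int(1-\cos\theta)\,d\sigma$ for distinguishable particles. We write

$$
\eta=\frac{\alpha_\pi}{v_r},\qquad R=\frac{m_\pi v_r}{m_A}.
$$

### 5.1 Benchmarks

For $\alpha_\pi\ll w$, both signs give the Born cross section [18]

$$
\sigma_T=\sigma_0\,\frac{2}{R^4}\left[\ln(1+R^2)-\frac{R^2}{1+R^2}\right],\qquad \sigma_0=\frac{4\pi\alpha_\pi^2m_\pi^2}{m_A^4}.\tag{5.1}
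$$

The function $\sigma_T(v_r)/m_\pi$ depends only on $\sigma_0/m_\pi$ and $w$. Both are constant along the family

$$
m_\pi=60\,z\ {\rm MeV},\qquad m_A=95\,z\ {\rm keV},\qquad \alpha_\pi=1.35\times10^{-6}\,z^{3/2}.\tag{5.2}
$$

The point $z=1$ is the benchmark that Ref. [3] compares with the dwarf, spiral and cluster data of Ref. [2]. Every member of the family has the same curve, with

$$
\sigma_T/m_\pi=3.7,\ 3.0,\ 0.11\ {\rm cm^2/g}\quad\text{at}\quad v_r=30,\ 200,\ 1500\ {\rm km/s}.\tag{5.3}
$$

Along the family, $\sigma v_r=3.18\times10^{-9}z\ {\rm GeV}^{-2}$. Setting $\Omega_\pi h^2=0.12$ in (4.2) gives

$$
\xi x_d=7.14\,z,\qquad x_d+\tfrac12\ln x_d=\ln\left(2.70\times10^7\,\xi^2z^2\right).\tag{5.4}
$$

Table 1 lists the solutions for $z=1/10$, $1/6$ and $1/4$. All have $\alpha_\pi/w\lesssim10^{-4}$, so the Born formula is accurate and Sommerfeld enhancement is negligible.

| $m_\pi$ | 6 MeV | 10 MeV | 15 MeV |
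|---|---|---|---|
| $m_A$ | 9.5 keV | 15.8 keV | 23.8 keV |
| $m_1$ | 7.0 eV | 17 eV | 35 eV |
| $\alpha_\pi$ | $4.3\times10^{-8}$ | $9.2\times10^{-8}$ | $1.7\times10^{-7}$ |
| $\xi$ | 0.102 | 0.140 | 0.182 |
| $x_d$ | 7.0 | 8.5 | 9.8 |
| $\Delta N_{\rm eff}$ | $4\times10^{-4}$ | $1.4\times10^{-3}$ | $4\times10^{-3}$ |
| $\Omega_1/\Omega_{\rm DM}$ | 0.002 | 0.011 | 0.05 |
| $\Omega_A/\Omega_{\rm DM}$ if undepleted | 1.8 | 7.6 | 26 |

*Table 1: Thermal benchmarks with the cross section (5.3). The last row shows that a cold sector alone would overclose the universe at each point. Corrections of order $1/x_d$ can shift $\xi$ by about 30%, and the last three rows by a factor of two to three.*

The $H_1$ population is a small hot component. Ref. [19] allows a scalar relic with present temperature 0.91 K up to a mass of 11 eV, which corresponds to 6.7% of the dark matter. All three benchmarks are less abundant and slower than that relic, although the heaviest is close to the limit within our accuracy. The lightest contributes less mass than the neutrinos.

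The family cannot extend much further. At $m_\pi=30$ MeV, (5.4) gives $\xi=0.30$. Eq. (4.7) then gives a 10% hot fraction even at the Linde–Weinberg limit.

### 5.2 A Bound at All Couplings

The Born formula cannot exclude fits at stronger coupling. We now prove that, for either sign of the potential and all positive $\alpha_\pi$, $m_\pi$, $m_A$ and $v_r$,

$$
\boxed{\ \sigma_T\leq\frac{16\pi\alpha_\pi^2}{m_\pi^2v_r^4}\,\mathcal L,\qquad \mathcal L=22.5+2.65\ln\left[1+\frac{R}{\max(2.7,\,6.2\,\eta)}\right].\ }\tag{5.5}
$$

Let $k=m_\pi v_r/2$, $\rho=kr$ and $a_\ell^2=\ell(\ell+1)$. The regular radial functions satisfy

$$
u_\ell''+Qu_\ell=0,\qquad Q=1-\frac{a_\ell^2}{\rho^2}-U,\qquad U=\pm\frac{2\eta}{\rho}e^{-2\rho/R}.
$$

We normalize them by $u_\ell\to\sin(\rho-\ell\pi/2+\delta_\ell)$. The transfer cross section is

$$
\sigma_T=\frac{4\pi}{k^2}\sum_{\ell\geq0}(\ell+1)s_\ell,\qquad s_\ell=\sin^2(\delta_\ell-\delta_{\ell+1}).\tag{5.6}
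$$

For $t\geq0$ we have $(1+t)e^{-t}\leq1$ and $t(1+t)e^{-t}\leq0.84$. Hence

$$
|U|\leq\frac{2\eta}{\rho},\qquad |U'|\leq\frac{2\eta}{\rho^2},\qquad |U'|\leq\frac{0.84\,\eta R}{\rho^3}.\tag{5.7}
$$

**Phase differences.** The function $\tilde u=(\ell+1)u_\ell/\rho-u_\ell'$ satisfies

$$
\left(-\partial_\rho^2+a_{\ell+1}^2/\rho^2+U-1\right)\tilde u=U'u_\ell .
$$

Multiply by $u_{\ell+1}$ and integrate. The Wronskian vanishes at the origin, and its value at infinity gives the identity of Gaspari and Gyorffy [20],

$$
\sin(\delta_\ell-\delta_{\ell+1})=\int_0^\infty U'u_\ell u_{\ell+1}\,d\rho .
$$

By the Cauchy–Schwarz inequality,

$$
s_\ell\leq\min(1,J_\ell J_{\ell+1}),\qquad J_\ell=\int_0^\infty|U'|u_\ell^2\,d\rho .\tag{5.8}
$$

**Waves with $\ell\geq1$.** We use a multiplier identity of Morawetz type [21]. For any smooth function $b(\rho)$, the radial equation implies

$$
\frac{d}{d\rho}\left[b(u'^2+Qu^2)-b'uu'+\tfrac12b''u^2\right]=\left(bQ'+2b'Q+\tfrac12b'''\right)u^2 .\tag{5.9}
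$$

For the two choices below, the bracket vanishes at the origin and tends to one at infinity. The right side therefore integrates to one.

First take $b=\frac14+\frac34\,\rho/(\rho+a_\ell)$, which has $b'''>0$. With $t=a_\ell/\rho$, the terms of $bQ'+2b'Q$ that do not involve $U$ are

$$
\frac{a_\ell}{\rho^2}\left[\frac t2+\frac{3}{2(1+t)}\right]\geq\left(\sqrt3-\tfrac12\right)\frac{a_\ell}{\rho^2}.
$$

The remaining terms, $-bU'$ and $-2b'U$, have opposite signs. Their magnitudes are at most $2\eta/\rho^2$ and $3\eta/(4\rho^2)$, so their sum is at least $-2\eta/\rho^2$. It follows that

$$
\left[\left(\sqrt3-\tfrac12\right)a_\ell-2\eta\right]\int_0^\infty\frac{u_\ell^2}{\rho^2}\,d\rho\leq1 .
$$

Set $Z=13\eta/8$, which exceeds $2\eta/(\sqrt3-\frac12)$. Then (5.7) gives

$$
J_\ell\leq\frac{Z}{a_\ell-Z}\qquad\text{for }a_\ell>Z.\tag{5.10}
$$

Next take $b=1$, which gives $(2a_\ell^2-0.84\,\eta R)\int u_\ell^2\rho^{-3}d\rho\leq1$. With $B=0.42\,\eta R$,

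$$
J_\ell\leq\frac{B}{a_\ell^2-B}\qquad\text{for }a_\ell^2>B.\tag{5.11}
$$

**The $s$ wave.** Let $E=u_0'^2+Qu_0^2$. Then $E'=-U'u_0^2$, $E(0)=u_0'(0)^2$ and $E(\infty)=1$.

For the attractive potential, $E$ decreases. The Sommerfeld factor is therefore

$$
S=u_0'(0)^2=1+J_0\geq1\tag{5.12}
$$

at every velocity. Since $Q>0$, we have $|u_0'|\leq\sqrt S$. Also $(E/Q)'=-Q'u_0'^2/Q^2\geq0$, so $u_0^2\leq E/Q\leq1$. Thus $u_0^2\leq\min(S\rho^2,1)$, and (5.7) gives $J_0\leq4\eta\sqrt{1+J_0}$. For $\eta\leq1/4$ this implies $J_0\leq6.5\,\eta$.

For the repulsive potential, $E\leq1$. Hence $|u_0'|\leq1$ outside the turning point. Inside it $|u_0'|$ increases with $\rho$, so $|u_0|\leq\rho$ everywhere. For $\eta\leq1/4$ and $\rho\geq3/2$ we have $Q\geq2/3$, and so $u_0^2\leq3/2$. Splitting the integral at $\rho=3/2$ gives $J_0\leq5\eta$.

For $\eta\leq1/4$, (5.10) also gives $J_1\leq1.62\,\eta$, so $s_0\leq11\eta^2$. For $\eta>1/4$ we use $s_0\leq1$. In all cases,

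$$
s_0\leq16\,\eta^2 .\tag{5.13}
$$

**The sum.** Let $\ell_1$ be the smallest integer $\ell\geq1$ with $\ell+0.4\geq2Z$. Define

$$
d=\ell_1+0.4-Z,\qquad X=B/Z,\qquad \ell_2=\ell_1+\lfloor X\rfloor .
$$

Then $d\geq\max(0.7,Z)$, $\ell_1\geq Z$ and $(Z+0.6)/d\leq13/7$. We split (5.6) into three ranges.

1. *The range $\ell<\ell_1$.* If $Z\leq0.7$, only $\ell=0$ occurs and (5.13) applies. If $Z>0.7$, then $\ell_1<2Z+0.6$. Using $s_\ell\leq1$, the contribution is at most $2Z^2+2.2Z+0.48$. In both cases it is at most $16.2\,\eta^2$.

2. *The range $\ell_1\leq\ell<\ell_2$.* Write $\ell=\ell_1+j$ and use $a_\ell\geq\ell+0.4$ in (5.10). This gives
$$
(\ell+1)s_\ell\leq Z^2\left[\frac{1}{d+j+1}+\frac{Z+0.6}{(d+j)(d+j+1)}\right].
$$
The contribution is at most $Z^2[\ln(1+X/d)+13/7]$.

3. *The range $\ell\geq\ell_2$.* Here $a_\ell^2\geq X(X+Z)=X^2+B$. By (5.11),
$$
(\ell+1)s_\ell\leq\frac{B^2}{2}\left[\frac1{a_\ell^2-B}-\frac1{a_{\ell+1}^2-B}\right].
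$$
The sum telescopes and is at most $B^2/2X^2=Z^2/2$.

Finally, $Z^2<2.65\,\eta^2$ and $X/d\leq R/\max(2.7,6.2\,\eta)$. The three ranges add to at most $\eta^2\mathcal L$, which proves (5.5). The proof makes no expansion in the coupling, and it includes all bound-state and shape resonances.

## 6 Portal Interactions

The vector portal of Ref. [3] is the operator $(2/\Lambda)\,{\rm Tr}(\Phi F_{\mu\nu})\mathcal B^{\mu\nu}$, where $\mathcal B^{\mu\nu}$ is the hypercharge field strength. It induces a kinetic mixing $\varepsilon=2f\cos\theta_W/\Lambda$. For $m_A>2m_e$ it lets the dark photon decay to charged particles.

Suppose that:

- equal numbers of $\pi^+$ and $\pi^-$ make up the dark matter from recombination onward;
- $\alpha_\pi$ is perturbative and $2m_e\leq m_A\ll m_\pi$;
- the dark photon decays to Standard Model particles, with a lifetime short compared with the age of the universe at recombination.

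We make no assumption about $\xi$, other annihilation channels or the production mechanism.

Annihilation into transverse dark photons has $\sigma v_r=2\pi\alpha_\pi^2S/m_\pi^2$, and $S\geq1$ by (5.12). Other channels can only inject more energy. The Planck limit at 95% confidence [22] then gives

$$
\frac{\pi f_{\rm eff}\,\alpha_\pi^2}{m_\pi^3}\leq p_{\rm ann}<3.2\times10^{-28}\ \frac{{\rm cm}^3}{{\rm s\ GeV}}.
$$

In natural units,

$$
P\equiv\frac{\alpha_\pi^2}{m_\pi^3}<\frac{8.73\times10^{-12}}{f_{\rm eff}}\ {\rm GeV}^{-3}.\tag{6.1}
$$

The deposition efficiency satisfies $f_{\rm eff}\gtrsim0.1$ for final states other than neutrinos, and is about 0.4 for energetic electrons [6, 23].

We eliminate the mass using $m_\pi=(\eta^2v_r^2/P)^{1/3}$. Since $\eta^{2/3}/\max(2.7,6.2\,\eta)\leq0.213$, the bound (5.5) becomes

$$
\frac{\sigma_T}{m_\pi}\leq\frac{16\pi P}{v_r^4}\left\{22.5+2.65\ln\left[1+\frac{0.213}{2m_e}\left(\frac{v_r^5}{P}\right)^{1/3}\right]\right\}.\tag{6.2}
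$$

The right side increases with $P$, so we may insert the limit (6.1). For $v_r\leq1500$ km/s and $f_{\rm eff}\leq1$, the braces are then below 35.8. Using $1\ {\rm cm^2/g}=4578\ {\rm GeV}^{-3}$, we find

$$
\boxed{\ \frac{\sigma_T}{m_\pi}<\frac{5.5\times10^{-3}}{f_{\rm eff}}\left(\frac{1500\ {\rm km/s}}{v_r}\right)^4\frac{{\rm cm}^2}{\rm g}.\ }\tag{6.3}
$$

At 1500 km/s the ceiling is 0.014 cm²/g for $f_{\rm eff}=0.4$, and 0.055 cm²/g for $f_{\rm eff}=0.1$. Both are below the cluster target. Freeze-in, a colder dark sector, coannihilation and resonant tuning cannot evade this bound under the stated assumptions. For Dirac dark matter the annihilation rate is half as large, so the ceiling doubles.

The constant in (6.3) is not sharp. Where (5.1) applies, the same argument gives a ceiling about ten times lower. The bound holds at fixed velocity, and halo averages that weight the slow tail heavily must be computed from (6.2). It does not exclude fits to dwarfs alone, asymmetric dark matter or invisible mediator decays.

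The benchmarks of Table 1 lie outside these assumptions because their dark photon does not decay. The portal operator is odd under (2.2), so imposing that symmetry sets $\varepsilon=0$. With the Higgs portal also set to zero, they inject no energy into the CMB and give no direct detection signal.

## 7 Conclusion

The doublet–triplet model admits a symmetric thermal relic that meets the dwarf and cluster targets together. The solutions have $m_\pi\sim6$–$15$ MeV, a dark photon of about 10–25 keV and a radial mode of about 7–35 eV. They predict a hot dark matter fraction from a few per mille to a few percent, negligible dark radiation, and kinetic decoupling early enough for the Lyman-$\alpha$ forest. Annihilation into the radial mode reduces the mediator density by the factor $4g_\pi/3$, which makes these masses viable without new fields.

We also proved the inequality (5.5) for the Yukawa transfer cross section at all couplings. Combined with Planck data, it shows that a visibly decaying dark photon cannot give symmetric dark matter the cluster target at 1500 km/s, whatever its thermal history.

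The two results have different standing. Eq. (5.5) is an exact statement about the Schrödinger equation. The cosmology uses the leading-order freeze-out approximation and rate estimates, and the hot component is compared with a published limit without a new likelihood analysis. The temperature ratio is an initial condition. The hierarchy $m_1\ll m_\pi$ tunes a mass parameter, as in Ref. [3] but more severely. A dedicated Lyman-$\alpha$ analysis of the $H_1$ relic would be the most direct test of the heavier benchmarks.
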